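\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\KP}{KP}
\renewcommand{\L}{\Lambda}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Uniqueness theorems for Kumjian-Pask algebras]{A short proof of the uniqueness theorems for Kumjian-Pask algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the graded and Cuntz-Krieger uniqueness theorems for Kumjian-Pask algebras directly from the defining relations, by examining a shortest linear dependence among paths modulo an ideal. The description of the basic ideals, the simplicity criterion and the cycline uniqueness theorem follow.
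\end{abstract}

\maketitle

\section{Introduction}

Uniqueness theorems go back to Cuntz and Krieger \cite{CK}. They give conditions under which a homomorphism out of a graph algebra is injective as soon as it does not vanish at any vertex. Kumjian and Pask proved such theorems for the $C^*$-algebras of higher-rank graphs \cite{KP}, and Tomforde proved them for Leavitt path algebras over a commutative ring $R$ \cite{T}. Aranda Pino, J.~Clark, an Huef and Raeburn \cite{ACHR} joined these two lines of work by attaching an $R$-algebra $\KP_R(\L)$ to each row-finite $k$-graph $\L$ without sources. Their main results are a graded-uniqueness theorem and a Cuntz-Krieger uniqueness theorem \cite[Theorems~4.1 and~4.7]{ACHR}, on which their results about ideals and simplicity rest. The purpose of this note is to give a simpler proof of both theorems, under the same hypotheses.

The Cuntz-Krieger theorem is the harder of the two. Its aperiodicity hypothesis separates paths one pair at a time, whereas an element of $\KP_R(\L)$ involves many paths. The proof in \cite{ACHR} puts the element in a normal form, and then quotes \cite[Lemma~6.2]{HRSW} for a single path which separates all the relevant pairs at once. The proof of \cite[Theorem~4.2]{CFH} starts from an infinite path which separates all pairs, and the existence of such a path must first be deduced from aperiodicity. The proof of \cite[Theorem~8.1]{CP} identifies $\KP_R(\L)$ with the Steinberg algebra of a groupoid, shows that the groupoid is effective, and applies \cite[Theorem~3.2]{CE}. (These last two papers also treat more general graphs.) In \cite{CGN} the theorem is deduced from a uniqueness theorem for the cycline subalgebra, whose proof uses the Baire category theorem.

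We avoid simultaneous separation altogether. Modulo a nonzero ideal, the generators $s_\alpha$ are linearly dependent, and we take a dependence with as few terms as possible. One multiplication shows that any two paths $\alpha,\beta$ occurring in it satisfy $\alpha x=\beta x$ for every infinite path $x$ with which they can be composed. This forces the terms to have different degrees, which gives the graded theorem. When $\L$ is aperiodic it forces there to be just one term, which gives the Cuntz-Krieger theorem. The argument needs no normal form, no general formula for $s_{\lambda^*}s_\mu$, no representation of the algebra and no topology. For the Cuntz-Krieger theorem it does not need the grading either.

Definitions are collected in \S\ref{sec:back}, and the whole proof is in \S\ref{sec:unique}. To give a complete account, in \S\ref{sec:basic} and \S\ref{sec:simple} we deduce the theorems of \cite{ACHR} on ideals and simplicity, by a condensed form of the standard arguments. In \S\ref{sec:app} we read off the uniqueness theorem of \cite{CGN}. Beyond the elementary facts about paths recalled in \S\ref{sec:back}, no result from the literature is used.

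\section{Background}\label{sec:back}

\subsection{Higher-rank graphs}
A \emph{$k$-graph} \cite{KP} is a countable category $\L$ with a functor $d:\L\to\N^k$ such that, whenever $d(\lambda)=m+n$, there is exactly one way to write $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. In particular, $\alpha\lambda=\beta\lambda$ implies $\alpha=\beta$. Morphisms are called paths, $\L^n:=d^{-1}(n)$, and $\L^0$ is identified with the set of objects, or vertices. The product $\mu\nu$ is defined when the source $s(\mu)$ equals the range $r(\nu)$. A vertex written to the left of a set of paths prescribes their range, and one written to the right prescribes their source, as in $v\L^n$ and $v\L w$. For $m\leq n\leq d(\lambda)$, we write $\lambda(m,n)$ for the middle factor when $\lambda$ is factored into paths of degrees $m$, $n-m$ and $d(\lambda)-n$.

Throughout, $R$ is a commutative ring with $1\neq0$, and $\L$ is a nonempty $k$-graph which is \emph{row-finite without sources}: every $v\L^n$ is finite and nonempty.

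\subsection{The infinite path space}
An \emph{infinite path} $x$ is a family of paths $x(0,n)\in\L^n$, for $n\in\N^k$, in which $x(0,m)$ is an initial segment of $x(0,n)$ whenever $m\leq n$. It has segments $x(m,n)$, vertices $x(n):=x(n,n)$ and range $r(x):=x(0)$. The set of infinite paths is $\L^\infty$. Any finite path can be extended to an infinite one by repeatedly appending paths of degree $(1,\dots,1)$, so each $v\L^\infty$ is nonempty. For $s(\lambda)=r(x)$ and $m\in\N^k$, the infinite paths $\lambda x$ and $\sigma^mx$ are defined by
\[
(\lambda x)(0,n)=\big(\lambda\, x(0,n)\big)(0,n),\qquad (\sigma^mx)(0,n)=x(m,m+n).
\]
Then $(\lambda\mu)x=\lambda(\mu x)$ and $\sigma^m\sigma^n=\sigma^{m+n}$, and $x=x(0,n)\,\sigma^nx$ is the only factorization $x=\lambda y$ with $d(\lambda)=n$ \cite[\S2]{KP}. In particular,
\begin{equation}\label{samedegree}
\alpha x=\beta x\ \text{ and }\ d(\alpha)=d(\beta)\quad\Longrightarrow\quad\alpha=\beta.
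\end{equation}

As in \cite{RS,ACHR}, $\L$ is \emph{aperiodic} if for each $v\in\L^0$ and $m\neq n$ in $\N^k$ there are $l\in\N^k$ and $\lambda\in v\L^{(m\vee n)+l}$ with $\lambda(m,m+l)\neq\lambda(n,n+l)$. Extending $\lambda$ to an infinite path $x$, or conversely taking $\lambda=x(0,(m\vee n)+l)$, we can restate this as follows:
\begin{equation}\label{aper}
\sigma^mx=\sigma^nx\ \text{ for all }x\in v\L^\infty\quad\Longrightarrow\quad m=n.
\end{equation}

\subsection{Kumjian-Pask algebras}
The \emph{Kumjian-Pask algebra} $\KP_R(\L)$ is the $R$-algebra, not necessarily unital, presented by generators $s_\lambda$ and $s_{\lambda^*}$ for $\lambda\in\L$, where $s_v=s_{v^*}=:p_v$ for $v\in\L^0$, and the relations
\begin{enumerate}
\item[(KP1)] $p_vp_w=\delta_{v,w}p_v$;
\item[(KP2)] $s_\lambda s_\mu=s_{\lambda\mu}$ and $s_{\mu^*}s_{\lambda^*}=s_{(\lambda\mu)^*}$ when $s(\lambda)=r(\mu)$;
\item[(KP3)] $s_{\lambda^*}s_\mu=\delta_{\lambda,\mu}p_{s(\lambda)}$ when $d(\lambda)=d(\mu)$;
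\item[(KP4)] $p_v=\sum_{\lambda\in v\L^n}s_\lambda s_{\lambda^*}$ for $v\in\L^0$ and $n\in\N^k$.
\end{enumerate}
These are the relations of \cite[Definition~3.1]{ACHR}, with vertices counted as paths. They are homogeneous when $s_\lambda$ and $s_{\lambda^*}$ are given degrees $d(\lambda)$ and $-d(\lambda)$, and this defines the $\Z^k$-grading of $\KP_R(\L)$.

By (KP1) and (KP2), $s_\lambda s_\mu=0$ when $s(\lambda)\neq r(\mu)$, and each $a\in\KP_R(\L)$ satisfies $a=a\sum_{v\in V}p_v$ for some finite $V\subset\L^0$. Hence ring ideals are $R$-submodules. If $d(\kappa)\leq d(\gamma)$, then factoring $\gamma$ at $d(\kappa)$ and applying (KP3) gives
\begin{equation}\label{cancel}
s_{\kappa^*}s_\gamma=\begin{cases}s_{\gamma'}&\text{if }\gamma=\kappa\gamma',\\ 0&\text{if }\gamma(0,d(\kappa))\neq\kappa.\end{cases}
\end{equation}

\section{The uniqueness theorems}\label{sec:unique}

In both theorems, $A$ is a ring and $\pi:\KP_R(\L)\to A$ is a ring homomorphism such that
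\begin{equation}\label{hyp}
\pi(cp_v)\neq0\quad\text{for all $c\in R\setminus\{0\}$ and $v\in\L^0$.}
\end{equation}

\begin{theorem}[The graded-uniqueness theorem]\label{graded}
If $A$ is $\Z^k$-graded and $\pi$ preserves degrees, then $\pi$ is injective.
\end{theorem}

\begin{theorem}[The Cuntz-Krieger uniqueness theorem]\label{CK}
If $\L$ is aperiodic, then $\pi$ is injective.
\end{theorem}

The first step removes the generators $s_{\kappa^*}$ from the problem.

\begin{lemma}\label{real}
Every nonzero ideal $I$ of $\KP_R(\L)$ contains a nonzero $R$-linear combination of the elements $s_\alpha$, $\alpha\in\L$.
\end{lemma}

\begin{proof}
Write a nonzero $a\in I$ as a linear combination of words in the generators, and let $n$ be the sum of $d(\kappa)$ over all occurrences of letters $s_{\kappa^*}$ in these words. For a suitable finite $V\subset\L^0$, (KP4) gives $a=\sum_{v\in V}\sum_{\gamma\in v\L^n}as_\gamma s_{\gamma^*}$, so $as_\gamma\neq0$ for some $\gamma\in\L^n$. Multiply each word into $s_\gamma$ one letter at a time, starting with the rightmost letter. By the choice of $n$, the path is long enough for \eqref{cancel} to apply whenever we meet a letter $s_{\kappa^*}$, so every step yields $0$ or some $s_\alpha$. Thus $as_\gamma\in I$ has the required form.
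\end{proof}

\begin{prop}\label{key}
Let $I$ be a nonzero ideal of $\KP_R(\L)$. There are $v\in\L^0$, a nonempty finite set $F\subset\L v$ and $c_\beta\in R\setminus\{0\}$ such that $b:=\sum_{\beta\in F}c_\beta s_\beta$ belongs to $I$ and
\begin{equation}\label{agree}
\alpha x=\beta x\quad\text{for all $\alpha,\beta\in F$ and $x\in v\L^\infty$.}
\end{equation}
\end{prop}

\begin{proof}
Call a nonempty finite set $F\subset\L$ \emph{dependent} if some sum $b=\sum_{\beta\in F}c_\beta s_\beta$ with every $c_\beta\neq0$ belongs to $I$. (We do not require $b\neq 0$.) Dependent sets exist by Lemma~\ref{real}. Choose one of least cardinality, say $F$, with its sum $b$.

Let $\alpha\in F$, $v:=s(\alpha)$, $x\in v\L^\infty$ and $n\in\N^k$. Put $\lambda:=x(0,n)$ and $\kappa:=(\alpha x)(0,n)$. If $s(\beta)=v$, then $\beta\lambda$ has degree at least $n$ and begins with $(\beta x)(0,n)$. So \eqref{cancel} gives
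\[
s_\kappa s_{\kappa^*}\,b\,s_\lambda=\sum_{\beta\in F'}c_\beta s_{\beta\lambda},\quad\text{where }F':=\{\beta\in F: s(\beta)=v,\ (\beta x)(0,n)=\kappa\}.
\]
This element belongs to $I$, the paths $\beta\lambda$ are distinct, and $\alpha\in F'$. Hence $\{\beta\lambda:\beta\in F'\}$ is dependent, and minimality gives $F'=F$. Thus $F\subset\L v$, and since $\alpha$, $x$ and $n$ were arbitrary, \eqref{agree} holds.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{graded} and~\ref{CK}]
Suppose that $\ker\pi\neq0$. Apply Proposition~\ref{key} to $\ker\pi$, and fix $\alpha\in F$. It is enough to show that $\pi(c_\alpha s_\alpha)=0$, for then $\pi(c_\alpha p_v)=\pi(s_{\alpha^*})\pi(c_\alpha s_\alpha)=0$, contrary to \eqref{hyp}. By \eqref{agree} and \eqref{samedegree}, different paths in $F$ have different degrees.

If $\pi$ preserves degrees, then the elements $\pi(c_\beta s_\beta)$ are the homogeneous components of $\pi(b)=0$, so they all vanish.

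If $\L$ is aperiodic, take $\beta\in F$. Applying $\sigma^{d(\alpha)+d(\beta)}$ to \eqref{agree} gives $\sigma^{d(\beta)}x=\sigma^{d(\alpha)}x$ for all $x\in v\L^\infty$, and so $d(\beta)=d(\alpha)$ by \eqref{aper}. Thus $F=\{\alpha\}$, and $\pi(c_\alpha s_\alpha)=\pi(b)=0$.
\end{proof}

\begin{remark}
Passing to linear combinations of the $s_\alpha$ is a standard device for Leavitt path algebras. It goes back to \cite{AA}, and the proof of the reduction theorem \cite[Theorem~2.2.11]{AAS} combines it with multiplications which delete terms. Ko\c{c} and \"Ozayd{\i}n use it to give a short proof of graded uniqueness for directed graphs \cite[Proposition~16]{KO}. For $k$-graphs, Lemma~\ref{real} is contained in \cite[Lemma~4.3]{ACHR}, where it is obtained from the normal form.

Choosing a shortest dependence is the idea in the usual proof of Dedekind's lemma on independence of characters. It is familiar for skew group rings, and Gon\c{c}alves, \"Oinert and Royer \cite{GOR} reach the Cuntz-Krieger theorem for Leavitt path algebras by that route, using a partial skew group ring model. Pairs of paths satisfying \eqref{agree} are the cycline pairs of Brown, Nagy and Reznikoff \cite{BNR}, who observed that aperiodicity makes them trivial. What we believe to be new is the proof of Proposition~\ref{key}, which applies the minimality argument directly to sets of paths in a $k$-graph.
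\end{remark}

\section{Basic ideals and basic simplicity}\label{sec:basic}

A set $H\subset\L^0$ is \emph{hereditary} if $s(v\L)\subset H$ for all $v\in H$, and \emph{saturated} if it contains every $v$ such that $s(v\L^n)\subset H$ for some $n$. Suppose that $H$ has both properties. Let $I_H$ be the ideal generated by $\{p_v:v\in H\}$, and let $\L\setminus H$ consist of the paths with source outside $H$. Since $H$ is hereditary, all vertices on such paths lie outside $H$, so $\L\setminus H$ is a row-finite $k$-graph. Since $H$ is saturated, it has no sources. (For $H=\L^0$ it is empty, and counts as aperiodic.)

Following \cite{T}, an ideal $I$ is \emph{basic} if $p_v\in I$ whenever $cp_v\in I$ for some $c\neq0$, and $\KP_R(\L)$ is \emph{basically simple} if it has no nonzero proper basic ideal. The graph $\L$ is \emph{cofinal} if for all $v\in\L^0$ and $x\in\L^\infty$, some $v\L x(n)$ is nonempty. The next theorem combines Theorems~5.1, 5.6 and~5.14 of \cite{ACHR}.

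\begin{theorem}\label{ideals}
\begin{enumerate}
\item[(a)] The saturated hereditary subsets of $\L^0$ and the basic graded ideals of $\KP_R(\L)$ form isomorphic lattices under $H\mapsto I_H$.
\item[(b)] All basic ideals are graded if and only if all the graphs $\L\setminus H$ are aperiodic.
\item[(c)] $\KP_R(\L)$ is basically simple if and only if $\L$ is aperiodic and cofinal.
\end{enumerate}
\end{theorem}

We need one lemma to produce ideals and one to identify them. For the first, let $H$ be saturated and hereditary. The subset $X:=(\L\setminus H)^\infty$ of $\L^\infty$ is closed under the operations $x\mapsto\lambda x$ and $\sigma^n$. On the free $R$-module $RX$, set
\[
s_\lambda\cdot x=\begin{cases}\lambda x&\text{if }s(\lambda)=r(x),\\0&\text{otherwise,}\end{cases}
\qquad
s_{\lambda^*}\cdot x=\begin{cases}y&\text{if }x=\lambda y,\\0&\text{if }x(0,d(\lambda))\neq\lambda.\end{cases}
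\]
Here (KP1) is clear, (KP2) follows from $(\lambda\mu)x=\lambda(\mu x)$, and (KP3) and (KP4) hold because each $x$ has exactly one factorization $\lambda y$ with $d(\lambda)$ prescribed. So $RX$ is a $\KP_R(\L)$-module. Let $J_H$ be its annihilator.

\begin{lemma}\label{ann}
For $c\in R\setminus\{0\}$, we have $cp_v\in J_H$ if and only if $v\in H$. If $\L\setminus H$ is not aperiodic, then $J_H$ is not graded.
\end{lemma}

\begin{proof}
The first statement holds because $r(X)=\L^0\setminus H$. For the second, \eqref{aper} provides $v\notin H$ and $m\neq n$ such that $\sigma^m=\sigma^n$ on $vX$. Choose $\lambda\in v(\L\setminus H)^{m+n}$, and put $\alpha:=\lambda(m,m+n)$ and $\beta:=\lambda(n,m+n)$. For $y\in s(\lambda)X$ we have
\[
\alpha y=\sigma^m(\lambda y)=\sigma^n(\lambda y)=\beta y.
\]
So $J_H$ contains $s_\alpha-s_\beta$. Since $d(\alpha)\neq d(\beta)$, this element has $s_\alpha$ as a homogeneous component, and $s_\alpha\notin J_H$ because $s(\lambda)X$ is nonempty.
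\end{proof}

\begin{lemma}\label{identify}
For every ideal $I$ and $c\in R$, the set $\{v:cp_v\in I\}$ is saturated and hereditary. Put $H:=\{v:p_v\in I\}$. If $I$ is basic, and either $I$ is graded or $\L\setminus H$ is aperiodic, then $I=I_H$.
\end{lemma}

\begin{proof}
The first statement follows from the identities $p_{s(\lambda)}=s_{\lambda^*}p_{r(\lambda)}s_\lambda$ and $p_v=\sum_{\lambda\in v\L^n}s_\lambda p_{s(\lambda)}s_{\lambda^*}$. For the second we may assume that $H\neq\L^0$. Modulo $I_H$, the generators $s_\lambda$, $s_{\lambda^*}$ with $s(\lambda)\in H$ vanish, and the others satisfy the relations for $\L\setminus H$. So there are surjections
\[
\KP_R(\L\setminus H)\longrightarrow\KP_R(\L)/I_H\longrightarrow\KP_R(\L)/I.
\]
The composite satisfies \eqref{hyp} because $I$ is basic, and it preserves degrees if $I$ is graded. By Theorem~\ref{graded} or~\ref{CK} it is injective. Hence the second map is injective, and $I=I_H$.
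\end{proof}

\begin{proof}[Proof of Theorem~\ref{ideals}]
(a) The ideal $I_H$ has homogeneous generators, so it is graded. Lemma~\ref{ann} shows that $I_H\subset J_H$, and hence that $I_H$ is basic with $\{v:p_v\in I_H\}=H$. By Lemma~\ref{identify}, the maps $H\mapsto I_H$ and $I\mapsto\{v:p_v\in I\}$ are therefore mutually inverse. Both preserve inclusions.

(b) If every $\L\setminus H$ is aperiodic, then every basic ideal is some $I_H$ by Lemma~\ref{identify}. Otherwise some $J_H$ is basic but not graded, by Lemma~\ref{ann}.

(c) By (a) and (b), it suffices to show that $\L$ is cofinal exactly when $\emptyset$ and $\L^0$ are the only saturated hereditary sets. If $H$ is another such set, then cofinality fails for any $v\in H$ and $x\in(\L\setminus H)^\infty$. Conversely, suppose that cofinality fails for $v$ and $x$. Then
\[
H:=\{w\in\L^0:w\L x(n)=\emptyset\text{ for all }n\}
\]
is hereditary, and contains $v$ but not $r(x)$. It is also saturated. Indeed, if $w\notin H$, take $\mu\in w\L x(n)$. For each $m\in\N^k$, the initial segment of $\mu\,x(n,n+m)$ of degree $m$ is then a path in $w\L^m$ with source outside $H$.
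\end{proof}

\begin{remark}
The module $R\L^\infty$ is the infinite-path representation of \cite[\S3]{ACHR}, and the use of its annihilator to detect periodicity follows \cite{RS} and \cite[Lemma~5.9]{ACHR}. The quotient argument in Lemma~\ref{identify} is that of \cite[\S4]{BPRS} and \cite[\S5]{ACHR}, and the set $H$ in the last paragraph comes from \cite{RS}.
\end{remark}

\section{Simplicity}\label{sec:simple}

We now recover \cite[Theorem~6.1]{ACHR}.

\begin{theorem}\label{simple}
The algebra $\KP_R(\L)$ is simple precisely when $\L$ is aperiodic and cofinal and $R$ is a field.
\end{theorem}

This follows from the description of the ideals in \cite[Proposition~6.4]{ACHR}, which we obtain by applying Theorem~\ref{CK} over a quotient of $R$.

\begin{prop}\label{coeff}
If $\L$ is aperiodic and cofinal, then $M\mapsto M\KP_R(\L)$ is a lattice isomorphism from the ideals of $R$ onto the ideals of $\KP_R(\L)$.
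\end{prop}

\begin{proof}
If $cp_v\in M\KP_R(\L)$, then letting $cp_v$ act on a basis element $x\in v\L^\infty$ of $R\L^\infty$ shows that $c\in M$. So the map preserves and reflects inclusions.

Given a proper ideal $I$, put $M:=\{c\in R:cp_v\in I\text{ for all }v\}$. This is a proper ideal of $R$ with $M\KP_R(\L)\subset I$, and the defining relations give surjections
\[
\KP_{R/M}(\L)\longrightarrow\KP_R(\L)/M\KP_R(\L)\longrightarrow\KP_R(\L)/I.
\]
For $c\notin M$, the set $\{v:cp_v\in I\}$ is a proper saturated hereditary subset of $\L^0$, and hence is empty by cofinality. Thus the composite satisfies \eqref{hyp} over $R/M$, and is injective by Theorem~\ref{CK}. Hence $I=M\KP_R(\L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
By Theorem~\ref{ideals}(c), simplicity requires $\L$ to be aperiodic and cofinal. For such $\L$, Proposition~\ref{coeff} says that $\KP_R(\L)$ has exactly two ideals if and only if $R$ does.
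\end{proof}

\section{An application}\label{sec:app}

Proposition~\ref{key} also has content when $\L$ is not aperiodic. A pair $(\alpha,\beta)$ of paths with a common source $v$ is \emph{cycline} if $\alpha x=\beta x$ for all $x\in v\L^\infty$. The corresponding elements $s_\alpha s_{\beta^*}$ generate the \emph{cycline subalgebra} $\mathcal M$. The following result is due to L.~O.~Clark, Gil Canto and Nasr-Isfahani \cite[Theorem~5.4]{CGN}, and its $C^*$-algebraic prototype is in \cite{BNR}.

\begin{cor}
A ring homomorphism on $\KP_R(\L)$ which is injective on $\mathcal M$ is injective.
\end{cor}

\begin{proof}
Let $I$ be a nonzero ideal, take $v$, $F$ and $b$ from Proposition~\ref{key}, and fix $\alpha\in F$. Then $bs_{\alpha^*}=\sum_{\beta\in F}c_\beta s_\beta s_{\alpha^*}$ belongs to $I\cap\mathcal M$. By \eqref{samedegree}, its component of degree $0$ is $c_\alpha s_\alpha s_{\alpha^*}$. This is nonzero, because $s_{\alpha^*}(c_\alpha s_\alpha s_{\alpha^*})s_\alpha=c_\alpha p_v$ acts nontrivially on $R\L^\infty$. So $I\cap\mathcal M\neq0$.
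\end{proof}

\end{document}
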